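\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Clifford indices and gonality]{Clifford indices and gonality in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Coppens and Martens, the Clifford index of a curve is its gonality minus $2$ or $3$. We prove a theorem of this kind for the infimum of the Clifford indices of all ranks. It holds with a bounded error on every curve, and it is an exact formula unless the gonality is within a bounded distance of its maximum. Under the same condition, Mercat's conjecture reduces to the case of bundles with twice as many sections as their rank.
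\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $C$ be a smooth projective curve of genus $g\ge4$. Two classical measures of how special $C$ is are its Clifford index $\gamma_1$ and its gonality $d_1$. The latter is the first term of the {\em gonality sequence}, whose $r$-th term $d_r$ is the least degree of a line bundle with $h^0\ge r+1$. The Clifford index takes account of linear series of all dimensions, while the gonality sees only pencils. Nevertheless Coppens and Martens \cite{cm} proved that
\begin{equation}\label{eqcm}
d_1-3\le\gamma_1\le d_1-2.
\end{equation}

Lange and Newstead \cite{cl} extended the Clifford index to higher rank. For a vector bundle $E$ of rank $r_E$ and degree $d_E$, write
$$
\mu(E):=\frac{d_E}{r_E},\qquad \lambda(E):=\frac{h^0(E)}{r_E},\qquad \gamma(E):=\mu(E)-2\lambda(E)+2.
$$
The Clifford index of rank $n$ is
$$
\gamma_n':=\min\left\{\gamma(E)\;\left|\begin{array}{c}E\text{ semistable of rank }n,\\ \lambda(E)\ge2,\ \mu(E)\le g-1\end{array}\right.\right\},
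$$
and a bundle attaining the minimum is said to {\em compute} $\gamma_n'$. We put
$$
\gamma_\infty':=\inf_n\gamma_n'.
$$
This is the best constant in a Clifford inequality valid on $C$ in all ranks.

A conjecture of Mercat \cite{mer}, in the form given in \cite[Conjecture 3.1]{cl}, asserts that every semistable bundle $E$ satisfies
\begin{itemize}
\item[(i)] $\gamma(E)\ge\gamma_1$ if $\gamma_1+2\le\mu(E)\le2g-4-\gamma_1$;
\item[(ii)] $\lambda(E)\le1+\frac{\mu(E)-1}{\gamma_1+1}$ if $1\le\mu(E)\le\gamma_1+2$.
\end{itemize}
It implies $\gamma_n'=\gamma_1$. This equality holds for $n=2$ on a general curve \cite{bf} and for all $n$ on a smooth plane curve \cite{fl}, but there are many counterexamples \cite{fo,ln,lmn}. Feyzbakhsh and Li \cite{fl} showed that, on a curve generating the Picard group of a K3 surface, $\gamma_n'$ can be about $2\sqrt g$, although $d_1$ is about $g/2$. So the classical gonality does not govern the higher Clifford indices.

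The bundles computing $\gamma_2'$ were studied for several classes of curves in \cite{ln}. Newstead \cite[Section 3]{n} asks which bundles compute $\gamma_n'$, and singles out those of least degree with $h^0\ge2n$ as the first candidates. We show that, when all ranks are taken together, these candidates essentially suffice. Define
$$
\delta_r:=\inf\{\mu(E)\;|\;E\text{ semistable of any rank},\ \lambda(E)\ge r+1\}.
$$
Thus $\delta_r\le d_r$. Our main result is the following.

\begin{theorem}\label{thmA}
Suppose that $g\ge\min\{3d_1+11,\ 2d_1+10^4\}$. Then
$$
\gamma_\infty'=\min\{\delta_1-2,\ d_2-4\}.
$$
In particular $\gamma_\infty'=\delta_1-2$ if $C$ is not a smooth plane curve.\\
{\em (See Theorem \ref{thm8}.)}
\end{theorem}

Every curve has $g\ge2d_1-3$, so the hypothesis excludes only a bounded number of values of the gonality in each genus. With no hypothesis at all, we have an analogue of \eqref{eqcm}.

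\begin{theorem}\label{thmB}
For every curve $C$,
$$
\delta_1-8\le\gamma_\infty'\le\delta_1-2.
$$
If $g\ge2d_1+1$, then $\gamma_\infty'\ge\delta_1-4$.\\
{\em (See Theorem \ref{thm6}.)}
\end{theorem}

These theorems reduce a statement about all numbers of sections to a single non-existence statement.

\begin{cor}\label{corC}
Under the hypothesis of Theorem \ref{thmA}, both parts of Mercat's conjecture hold on $C$ in all ranks if and only if there is no semistable bundle $E$ with $h^0(E)\ge2r_E$ and $\mu(E)<\gamma_1+2$.
\end{cor}

We also find that, once $\delta_1$ is large, bundles with many sections miss the infimum by a definite factor.

\begin{theorem}\label{thmD}
Let $E$ be a semistable bundle with $\mu(E)\le g-1$ and $h^0(E)\ge4r_E$ on any curve $C$. Then
$$
\gamma(E)\ge\frac{21}{20}\,\delta_1-198.
$$
In particular $\gamma_n'<\frac{20}{21}\gamma(E)+187$ for some $n$.\\
{\em (See Theorem \ref{thm5}.)}
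\end{theorem}

After some preliminaries, we prove in Section \ref{pencil} a base-point-free pencil trick in higher rank. The point is that the kernel and the image of an evaluation map can be made semistable simultaneously, without moving either slope in the wrong direction (Proposition \ref{propss}). In Section \ref{small} we show that sections multiply independently in slope less than $\delta_1$, and deduce inequalities between the $\delta_r$. These two tools give Theorem \ref{thmD} in Section \ref{many} and Theorem \ref{thmB} in Section \ref{arb}. Section \ref{secant} constructs secant spaces to the scroll of a vector bundle. In Section \ref{exact} we prove Theorem \ref{thmA} and Corollary \ref{corC}.

The use of the pencil trick together with secant spaces comes from the rank one theory \cite{cm,elms}. The dual span construction is that of \cite{pr,bu}, and tensor products involving dual spans have been used to construct special bundles in \cite{bn}. The distinction between bundles with and without a suitable subbundle, which we make in Lemma \ref{lemtriv} and Proposition \ref{propatt}, is modelled on the bundles of type PR in \cite{ln}.

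Our constructions increase the rank. We therefore do not show that $\gamma_n'$, for a fixed $n$, is computed by a bundle with $2n$ sections. Nor do we determine $\delta_1$ for a general curve. We have not tried to optimise the constants.

Throughout, the ground field is algebraically closed of characteristic zero, $K$ is the canonical bundle and $[x]$ is the integer part of $x$. A {\em proper} subbundle is a non-zero subbundle of smaller rank.

\section{Preliminaries}\label{prelim}

We write $\mu_{\max}(E)$ and $\mu_{\min}(E)$ for the largest and smallest slopes in the Harder--Narasimhan filtration of $E$. Tensor products of semistable bundles are semistable \cite[Theorem 3.1.4]{hl}. By Clifford's theorem \cite[Theorem 2.1]{bgn}, $\gamma(E)\ge0$ if $E$ is semistable and $0\le\mu(E)\le2g-2$. Hence
\begin{equation}\label{eqrange}
2\le\delta_1\le d_1\le\left[\frac{g+3}2\right]\le g-1.
\end{equation}
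It follows from the definitions that $\delta_r\le\delta_{r+1}$ and
\begin{equation}\label{equpper}
0\le\gamma_\infty'\le\min\{\delta_1-2,\ d_2-4\}.
\end{equation}
Indeed, $\gamma_\infty'\le\delta_1-2$ by \eqref{eqrange}. A line bundle of degree $d_2\le g$ with $h^0=3$ has $h^1\ge2$, so that $\gamma_1\le d_2-4$; and if $d_2>g$, then $d_2-4\ge\delta_1-2$.

By Riemann--Roch, $\gamma(K\otimes E^*)=\gamma(E)$. If $E$ is filtered by subbundles with successive quotients $E_i$, then
\begin{equation}\label{eqadd}
r_E\,\gamma(E)\ge\sum_i r_{E_i}\gamma(E_i).
\end{equation}

\begin{lem}\label{lemhn}
{\em (i)} If $\lambda(E)\ge r+1$, then $\mu_{\max}(E)\ge\delta_r$.

{\em (ii)} Suppose that all proper subbundles of $E$ have slope less than $\delta_r$. If $E'\subset E$ is a subsheaf of rank $r_E$ with $\lambda(E')\ge r+1$, then $E'$ is semistable and $\mu(E')\ge\delta_r$.
\end{lem}

\begin{proof}
For (i), some Harder--Narasimhan factor of $E$ has $\lambda\ge r+1$. In (ii), the maximal destabilising subbundle of $E'$ has slope at least $\delta_r$ by (i). So does its saturation in $E$, which therefore has rank $r_E$.
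\end{proof}

\begin{lem}\label{lemtriv}
If $\mu_{\min}(E)\ge\delta_r$, then
$$
\delta_r\le\mu(E)-\lambda(E)+r+1.
$$
In particular this holds if $E$ is semistable and $\lambda(E)\ge r+1$.
\end{lem}

\begin{proof}
We prove $h^0(E)\le d_E-(\delta_r-r-1)r_E$ by induction on the rank and, for a given rank, on the degree. If $E$ has a proper subbundle of slope at least $\delta_r$, then it has a semistable one $F$, and we add the inequalities for $F$ and $E/F$. Suppose that it has none. The inequality is clear if $\lambda(E)\le r+1$. Otherwise any subsheaf $E'$ of colength one has $\lambda(E')\ge r+1$. By Lemma \ref{lemhn}(ii), the inductive hypothesis applies to $E'$, and $h^0(E)\le h^0(E')+1$.
\end{proof}

The theorem of Mukai and Sakai \cite{ms} states that a bundle $B$ has, for each $0<m<r_B$, a subbundle $B'$ of rank $m$ with $\mu(B/B')-\mu(B')\le g$. We use it in the following form.

\begin{lem}\label{lemms}
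Let $F$ be a proper subbundle of $E$ whose degree is maximal among subbundles of its rank. Then $\mu_{\max}(E/F)\le\mu_{\min}(F)+g$.
\end{lem}

\begin{proof}
Take $F^-\subset F\subset F^+$ such that $F/F^-$ is the last Harder--Narasimhan factor of $F$ and $F^+/F$ is the first one of $E/F$. Then $F/F^-$ has maximal degree among the subbundles of its rank in $B=F^+/F^-$. Now apply the theorem to $B$.
\end{proof}

Finally, let $\Phi:\mathbb R\ra\mathbb R$ be the {\em Brill--Noether function} of $C$ (see \cite{fn}), that is
$$
\Phi(\mu):=\lim_{\epsilon\ra0}\ \sup\{\lambda(E)\;|\;E\text{ semistable},\ |\mu(E)-\mu|<\epsilon\},
$$
and put $\Gamma(\mu):=\mu-2\Phi(\mu)+2$. The function $\Gamma$ is lower semicontinuous, $\Gamma(2g-2-\mu)=\Gamma(\mu)$, and $\gamma(E)\ge\Gamma(\mu(E))$ for all semistable $E$. The definition of $\delta_r$ and Lemma \ref{lemtriv} give
\begin{alignat}{2}
\Gamma(\mu)&\ge\mu-2r&\qquad&\text{if }\mu<\delta_r,\label{eqlow}\\
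\delta_r&\le\mu-\Phi(\mu)+r+1&&\text{if }\Phi(\mu)>r+1.\label{eqtriv}
\end{alignat}

\section{The pencil trick}\label{pencil}

Let $E$ be a stable bundle. By an {\em $E$-sequence} we mean an exact sequence of non-zero vector bundles
\begin{equation}\label{eqseq}
0\ra F\ra E\otimes W\ra G\ra0,
\end{equation}
where $W$ is a vector space. We attach to it the numbers
$$
\rho:=\frac{r_G}{r_E\dim W},\qquad y:=\mu(E)-\mu(F),\qquad z:=\mu(G)-\mu(E).
$$
Then $0<\rho<1$ and
\begin{equation}\label{eqyz}
y=\frac{\rho}{1-\rho}\,z.
\end{equation}
We call $(y,z)$ the {\em type} of the sequence. For a subspace $W'\subset W$, let $G(W')\subset G$ be the image of $E\otimes W'$. The sequence is {\em balanced} if
$$
r_{G(W')}\ge\rho\,r_E\dim W'\quad\text{for all }W'\subset W.
$$
In that case $W\ra\Hom(E,G)$ is injective.

\begin{lem}\label{lembal}
Suppose that \eqref{eqseq} is balanced. Then
\begin{itemize}
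\item[(i)] $y>0$ and $z>0$;
\item[(ii)] the dual sequence is a balanced $E^*$-sequence of type $(z,y)$;
\item[(iii)] if $G_1$ is a quotient bundle of $G$ and $W_1$ is the image of $W$ in $\Hom(E,G_1)$, then $r_{G_1}\le\rho\,r_E\dim W_1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $y\ge0$ by semistability. If $y=0$, then $F=E\otimes W'$ for some $W'\neq0$, since $E$ is stable. This gives $G(W')=0$, a contradiction.

(ii) Let $W''\subset W^*$ be the annihilator of $W'$. The kernel of $E^*\otimes W''\ra F^*$ has rank $r_G-r_{G(W')}\le\rho\,r_E\dim W''$. So its image has rank at least $(1-\rho)r_E\dim W''$.

(iii) If $W_0$ is the kernel of $W\ra W_1$, then $r_{G_1}\le r_G-r_{G(W_0)}$.
\end{proof}

\begin{prop}\label{propss}
If there is a balanced $E$-sequence of type $(y,z)$, then there is one of type $(y',z')$ with $y'\le y$ and $z'\le z$ in which both $F$ and $G$ are semistable.
\end{prop}

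\begin{proof}
Suppose that $G$ is not semistable. Let $G_1$ be its last Harder--Narasimhan factor and let $W_1$ be as in Lemma \ref{lembal}(iii). Choose a non-zero subspace $W'\subset W_1$ minimising $r_{G'}/\dim W'$, where $G'\subset G_1$ is the image of $E\otimes W'$. Note that $G'\ne0$. The surjection $E\otimes W'\ra G'$ defines a balanced $E$-sequence, and $\rho'\le\rho$ by Lemma \ref{lembal}(iii). Since $G_1$ is semistable,
$$
\mu(G')\le\mu(G_1)<\mu(G).
$$
So $z'<z$, and $y'<y$ by \eqref{eqyz}.

If $F$ is not semistable, we apply the same construction to the dual sequence and dualise back. In both cases $y$ and $z$ decrease strictly and $\dim W$ does not increase. As $z$ is positive with bounded denominator, the process stops.
\end{proof}

For an $\cO_C$-sequence we call $t:=1/\rho=\dim W/r_G$ the {\em ratio}. Thus $y=z/(t-1)$.

\begin{lem}\label{lemexist}
Let $B$ be a semistable bundle with $\lambda(B)>1$. Then there is a balanced $\cO_C$-sequence with $G\subset B$ and ratio $t\ge\lambda(B)$. For each integer $r\ge1$ with $r+1\le\lambda(B)$, there is also one with $G\subset B$ and $t=r+1$. In both cases $z\le\mu(B)$.
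\end{lem}

\begin{proof}
For $0\ne W\subset H^0(B)$, let $G$ be the subsheaf generated by $W$. For the first statement, choose $W$ maximising $\dim W/r_G$. For the second, choose $W$ of least dimension such that $\dim W\ge(r+1)r_G$. Equality must hold, since otherwise a hyperplane in $W$ would have the same property. The sequence is balanced by the minimality of $W$.
\end{proof}

\begin{prop}\label{proppencil}
For each $r\ge1$ there are real numbers $y$ and $z$ with $1\le y\le\delta_r/r$ and $1\le z\le\delta_r$ such that
\begin{equation}\label{eqpencil}
(y+z)\,\Gamma(\mu)\ge z\,\Gamma(\mu-y)+y\,\Gamma(\mu+z)\quad\text{for all }\mu\in\mathbb R.
\end{equation}
For $r=1$ one can take $y=z=\delta_1$.
\end{prop}

\begin{proof}
Let $\epsilon>0$. By Lemma \ref{lemexist} and Proposition \ref{propss}, there is a balanced $\cO_C$-sequence with $F$ and $G$ semistable, $y\le(\delta_r+\epsilon)/r$ and $z\le\delta_r+\epsilon$. Since $h^0(G)>r_G$, some non-zero section of $G$ has a zero, so $z\ge1$. Dually $y\ge1$.

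For any semistable $B$, all terms of
$$
0\ra B\otimes F\ra B\otimes W\ra B\otimes G\ra0
$$
are semistable, and $r_F:r_G=z:y$. So \eqref{eqadd} gives
$$
(y+z)\,\gamma(B)\ge z\,\Gamma(\mu(B)-y)+y\,\Gamma(\mu(B)+z).
$$
By lower semicontinuity this implies \eqref{eqpencil}, and \eqref{eqpencil} persists at any limit point of the pairs $(y,z)$ as $\epsilon\ra0$.

If $r=1$, we may suppose that $z\ge y$ after dualising. Then $\lambda(G)\ge1+z/y\ge2$, and Lemma \ref{lemtriv} gives $z\ge\delta_1+z/y-1$. Hence $z\ra\delta_1$ and $z/y\ra1$.
\end{proof}

\section{Bundles of small slope}\label{small}

\begin{lem}\label{lemdual}
If there is a balanced $\cO_C$-sequence of type $(y,z)$ and ratio $t$, then there is a semistable bundle $Q$ with
$$
\lambda(Q)\ge\frac t{t-1}\quad\text{and}\quad\mu(Q)\le\frac z{t-1}.
$$
\end{lem}

\begin{proof}
Take the last Harder--Narasimhan factor of $F^*$, and apply Lemma \ref{lembal}(iii) to the dual sequence.
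\end{proof}

A first consequence is that part (ii) of Mercat's conjecture holds on every curve if $\gamma_1+2$ is replaced by $\delta_1$.

\begin{prop}\label{propsmall}
If $E$ is semistable and $1\le\mu(E)\le\delta_1$, then
$$
\lambda(E)\le1+\frac{\mu(E)-1}{\delta_1-1}.
$$
\end{prop}

\begin{proof}
For $\mu(E)=\delta_1$ this is Lemma \ref{lemtriv}. So suppose that $\mu(E)<\delta_1$ and $\lambda(E)>1$. Lemma \ref{lemexist} gives a sequence of ratio $t\ge\lambda(E)$, and $t<2$ by Lemma \ref{lemhn}(i). The bundle $Q$ of Lemma \ref{lemdual} then has $\lambda(Q)>2$. By Lemma \ref{lemtriv},
$$
\delta_1\le\frac{\mu(E)}{t-1}-\frac t{t-1}+2,
$$
which is equivalent to $(t-1)(\delta_1-1)\le\mu(E)-1$.
\end{proof}

\begin{prop}\label{propmult}
Let $Q_1,\ldots,Q_s$ be semistable bundles with $\prod\lambda(Q_i)\ge2$. Then $\sum\mu(Q_i)\ge\delta_1$.
\end{prop}

\begin{proof}
We claim that $H^0(P)\otimes H^0(Q)\ra H^0(P\otimes Q)$ is injective whenever $P$ and $Q$ are semistable of slope less than $\delta_1$. A non-zero element of the kernel can be written as $\sum_{i=1}^mp_i\otimes q_i$, with the $p_i$ independent and the $q_i$ independent. By Lemma \ref{lemhn}(i), each of these two sets of sections generates a subsheaf of rank greater than $m/2$. So both maps in
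$$
Q^*\ra\cO_C^{\oplus m}\ra P
$$
have generic rank greater than $m/2$. Their composite is zero, which is impossible. This proves the claim.

All the $\mu(Q_i)$ are non-negative. If their sum is less than $\delta_1$, the claim gives $\lambda(Q_1\otimes\cdots\otimes Q_s)\ge2$ by induction. This contradicts the definition of $\delta_1$.
\end{proof}

\begin{cor}\label{cortel}
For every $p\ge1$,
$$
\delta_1\le\sum_{r=p}^{2p-1}\frac{\delta_r}r.
$$
In particular $\delta_1\le\frac12\delta_2+\frac13\delta_3\le\frac56\delta_3$ and $\delta_1\le\frac7{10}\delta_{99}$.
\end{cor}

\begin{proof}
Lemmas \ref{lemexist} and \ref{lemdual} give, for any $\epsilon>0$, semistable bundles $Q_r$ with $\lambda(Q_r)\ge(r+1)/r$ and $\mu(Q_r)\le(\delta_r+\epsilon)/r$. Now $\prod_{r=p}^{2p-1}(r+1)/r=2$, so Proposition \ref{propmult} applies. For the last inequality, note that $\sum_{r=50}^{99}1/r<\log(199/99)<7/10$.
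\end{proof}

\section{Bundles with many sections}\label{many}

We now apply \eqref{eqpencil} repeatedly in order to move into the range where \eqref{eqlow} holds.

\begin{prop}\label{propiter}
If $\delta_r\le\mu\le g-1$, then
$$
\Gamma(\mu)\ge\left(\frac34-\frac1r\right)\delta_r-2r.
$$
\end{prop}

\begin{proof}
Put $\Psi:=\Gamma+2r$, so that $\Psi(\mu)\ge\mu$ for $\mu<\delta_r$. Let $m$ be the minimum of $\Psi$ on $[\delta_r,2g-2-\delta_r]$. It is attained at some $\mu_1\le g-1$. With $y$ and $z$ as in Proposition \ref{proppencil}, it is enough to show that $m\ge\delta_r-y-z/4$. We may assume that $m<\delta_r-y$.

Put $b:=\min\{m,g-1-z\}$ and let $\delta_r\le\mu\le g-1$. If $\mu+z\le2g-2-\delta_r$, then $\Psi(\mu+z)\ge m$. Otherwise
$$
\Psi(\mu+z)=\Psi(2g-2-\mu-z)\ge g-1-z.
$$
In both cases $\Psi(\mu+z)\ge b$, and \eqref{eqpencil} gives
$$
\Psi(\mu)-b\ge q\,(\Psi(\mu-y)-b),\quad\text{where }q:=\frac z{y+z}.
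$$
Let $N$ be the least integer with $\mu_1-Ny<\delta_r$. Then $\Psi(\mu_1-Ny)\ge\delta_r-y$, so
$$
m-b\ge q^N(\delta_r-y-b)>0.
$$
It follows that $b=g-1-z$. Writing $v:=g-1-\delta_r+y$, we have $\delta_r-y-b=z-v$ and $Ny\le v$. Hence $1-q^N\le N(1-q)\le v/z$ and
$$
m\ge\delta_r-y-(1-q^N)(z-v)\ge\delta_r-y-\frac{v(z-v)}z\ge\delta_r-y-\frac z4.
$$
\end{proof}

\begin{theorem}\label{thm5}
If $\delta_3\le\mu\le g-1$, then $\Gamma(\mu)\ge\frac{21}{20}\delta_1-198$.
\end{theorem}

\begin{proof}
If $\mu<\delta_{99}$, then $\Gamma(\mu)\ge\mu-198\ge\frac65\delta_1-198$ by \eqref{eqlow} and Corollary \ref{cortel}. Otherwise we apply Proposition \ref{propiter} with $r=99$, using Corollary \ref{cortel} and $\frac{10}7\left(\frac34-\frac1{99}\right)>\frac{21}{20}$.
\end{proof}

Theorem \ref{thmD} follows from this and \eqref{equpper}. We can also say which bundles compute the Clifford indices in sufficiently divisible rank.

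\begin{cor}\label{corcomp}
Suppose that $\delta_1\ge4000$. If $E$ is semistable with $\mu(E)\le g-1$ and $\gamma(E)\le\delta_1$, then
$$
\lambda(E)<3+\frac{30}{\delta_1}.
$$
There is an integer $n_0$ such that this applies to all bundles computing $\gamma_n'$ whenever $n_0$ divides $n$. Moreover $\gamma_\infty'\ge\delta_1-3-30/\delta_1$.
\end{cor}

\begin{proof}
Write $\lambda=\lambda(E)$ and $\mu=\mu(E)$. Theorem \ref{thm5} gives $\mu<\delta_3$. So $\lambda<4$ and $\mu<\delta_1+6$. Suppose that $\lambda\ge3$, so that $\delta_2\le\mu$. Lemma \ref{lemexist} gives a sequence of ratio $t\ge\lambda$, and $t<4$ by Lemma \ref{lemhn}(i). Apply Proposition \ref{propmult} to the corresponding bundle $Q$ of Lemma \ref{lemdual} and the bundle $Q_2$ in the proof of Corollary \ref{cortel}. We obtain
$$
\delta_1\le\frac\mu{\lambda-1}+\frac\mu2,\quad\text{that is,}\quad\mu\ge\delta_1+\frac{\lambda-3}{\lambda+1}\,\delta_1.
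$$
This proves the first assertion. For the second, choose $n_0$ with $\gamma_{n_0}'\le\delta_1$ and take direct sums. The third follows from the first, because $\gamma(E)\ge\delta_1-\lambda(E)$ when $\lambda(E)\ge2$ by Lemma \ref{lemtriv}.
\end{proof}

\begin{rem}
Suppose that $\gamma_1\ge4000$ and Mercat's conjecture holds on $C$ in all ranks. Then every bundle computing $\gamma_2'$ has $h^0\le6$. On such a curve this excludes the extensions of $K\otimes A^*$ by a minimal pencil $A$ which are left as possibilities in \cite[Sections 6 and 7]{ln}.
\end{rem}

\section{Arbitrary curves}\label{arb}

The following notation will be used here and in Section \ref{exact}. Write $c:=\gamma_\infty'$ and suppose that
\begin{equation}\label{eqc}
c<\delta_1-2.
\end{equation}
Every semistable bundle $E$ with slope in $I:=[c+2,2g-4-c]$ has $\gamma(E)\ge c$. To see this, we may assume that $\mu(E)\le g-1$; then either $\lambda(E)\ge2$ and the definition of $c$ applies, or $\gamma(E)>\mu(E)-2$. By Proposition \ref{propsmall}, we have $\Phi<2$ and hence $\Gamma>c$ on $[c+2,\delta_1)$. It follows that $\Gamma\ge c$ on the whole of $I$.

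By lower semicontinuity, $\Gamma$ takes the value $c$ in $[\delta_1,g-1]$, and there is a least point $\mu_0$ of $I$ at which it does so. Thus
\begin{equation}\label{eqmu0}
\Gamma>c\ \text{ on }[c+2,\mu_0),\qquad\Gamma(\mu_0)=c,\qquad\Gamma\ge c\ \text{ on }I.
\end{equation}
Put $\lambda_0:=\Phi(\mu_0)$. The distances from $\mu_0$ to the ends of $I$ are
$$
Y:=\mu_0-c-2=2\lambda_0-4\quad\text{and}\quad Z:=2g-4-c-\mu_0,
$$
and $0<Y\le Z$.

\begin{lem}\label{lemYZ}
Assume \eqref{eqc}. Then $\delta_r>\min\{rY,Z\}$ for all $r\ge1$. In particular $Y<\delta_1$.
\end{lem}

\begin{proof}
Otherwise the numbers in Proposition \ref{proppencil} satisfy $y\le Y$ and $z\le Z$. Then \eqref{eqpencil} at $\mu_0$ contradicts \eqref{eqmu0}.
\end{proof}

\begin{theorem}\label{thm6}
For every curve, $\gamma_\infty'\ge\min\{\delta_1-4,\ g-5-\delta_1\}$.
\end{theorem}

\begin{proof}
Suppose that $c<\delta_1-4$. By \eqref{eqtriv}, we have $\delta_r\le c+\lambda_0+r-1$ whenever $\lambda_0>r+1$. Taking $r=1$, we get $\lambda_0>4$. We may therefore take $r=2$ and $r=3$, and Corollary \ref{cortel} gives
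$$
c+4<\delta_1\le\frac{c+\lambda_0+1}2+\frac{c+\lambda_0+2}3.
$$
So $c<5\lambda_0-17$, and hence $\delta_3\le c+\lambda_0+2<6\lambda_0-15<3Y$. Lemma \ref{lemYZ} now gives $Z<\delta_3$.

Put $\mu_0':=2g-2-\mu_0$. Since $c+2<\delta_1$, we have
$$
\mu_0-\delta_1<Y<\delta_1\quad\text{and}\quad\mu_0'-\delta_1<Z<\delta_3.
$$
By Proposition \ref{proppencil} with $r=1$ and \eqref{eqlow},
\begin{align*}
2c&\ge\Gamma(\mu_0-\delta_1)+\Gamma(\mu_0'-\delta_1)\\
&\ge(\mu_0-\delta_1-2)+(\mu_0'-\delta_1-6)=2(g-5-\delta_1).\qedhere
\end{align*}
\end{proof}

Theorem \ref{thmB} follows, using \eqref{eqrange} and \eqref{equpper}.

\section{Secant spaces}\label{secant}

Suppose that $h^0(E)=2r_E+j$. A subsheaf of colength $2j$ with $2r_E$ sections has the same value of $\gamma$ as $E$. We show that one can come close to finding such a subsheaf when the rank is large, and that one exists when $j$ is small enough.

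\begin{prop}\label{propsec}
Let $E$ be a bundle of rank $n$ and slope $\mu$ with $h^0(E)=2n+j$, $j\ge1$. Then $E$ has a subsheaf $E'$ of colength $e$ with $h^0(E')\ge2n$ in each of the following cases:
\begin{itemize}
\item[(i)] $e=\left[\frac{2nj}{n+1}\right]$;
\item[(ii)] $e=2j$, provided that $\mu\ge\max\{g/4,\ 2000j^2\}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Consider the Grassmannian of subspaces $U\subset H^0(E)$ of dimension $2n$. For $x\in C$, the locus where $U\ra E_x$ is not surjective contains a Schubert variety whose Young diagram is a column of length $n+1$. Number the boxes of the rectangle with $2n$ rows and $j$ columns, one column after another. Any $n+1$ consecutive boxes lie in distinct rows, and $(n+1)e\le2nj$. By Pieri's formula \cite[\S14.7]{fu}, the $e$-th power of the Schubert class is therefore non-zero. So some $U$ fails to generate $E$ at $e$ given distinct points, and this gives $E'$.

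(ii) Let $X_0$ be a point and $\cE_0=E$. Given a bundle $\cE_{i-1}$ on $X_{i-1}\times C$, let $\pi_i:X_i\ra X_{i-1}\times C$ be the projective bundle of its rank one quotients. Denote the universal quotient by $\cL_i$ and the projection to $C$ by $x_i$. On $X_i\times C$, let $\cE_i$ be the kernel of the map from $\cE_{i-1}$ to the sheaf $\cL_i$ supported on the graph of $x_i$. (We omit pull-backs from the notation.)

The variety $X_e$ is smooth and projective of dimension $ne$. The direct image $\cQ$ of $E/\cE_e$ on $X_e$ is a bundle of rank $e$ with Chern roots $\omega_i:=c_1(\cL_i)$. We need a point at which $H^0(E)\otimes\cO\ra\cQ$ has rank at most $j$. The expected codimension of this locus is $2nj=ne$. By the formula of Porteous \cite[Theorem 14.4]{fu}, it is enough to show that
$$
\int_{X_e}s_\nu(\omega_1,\ldots,\omega_e)\ne0,
$$
where $s_\nu$ is the Schur polynomial of the partition with $j$ parts equal to $2n$.

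The coefficients of $s_\nu$ are the weight multiplicities of a representation of $\mathrm{GL}_e$. By the representation theory of $\mathrm{SL}_2$, a coefficient does not decrease when two exponents $a\ge a'+2$ are replaced by $a-1$ and $a'+1$. So all coefficients lie between $0$ and the coefficient $\kappa>0$ of $\omega_1^n\cdots\omega_e^n$.

We integrate each monomial by pushing forward along $\pi_e,\ldots,\pi_1$ in turn, retaining the points $x_i$, so as to obtain a class on $C^e$. Let $\eta_i$ be the class of a point on the $i$-th factor and $\Delta_{bi}$ that of the diagonal $x_b=x_i$. The push-forward of $\omega_i^{n-1+k}$ is the part of degree $k$ of
\begin{align*}
c(\cE_{i-1}^*)^{-1}&=(1+d_E\eta_i)\prod_{b<i}\frac{1-\omega_b}{1-\omega_b+\Delta_{bi}}\\
&=(1+d_E\eta_i)\prod_{b<i}\Bigl(1-\Delta_{bi}\sum_{m\ge0}\omega_b^m\bigl(1+(m+1)(2g-2)\eta_i\bigr)\Bigr).
\end{align*}
Here we have used $\Delta_{bi}^2=-(2g-2)\eta_i\Delta_{bi}$.

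Each term of the resulting expansion is described by a graph on $\{1,\ldots,e\}$. The graph has an edge labelled $m$ for each factor $\Delta_{bi}\omega_b^m$. A vertex is marked if the factor $d_E\eta_i$ is chosen, and an edge is marked if the factor $(m+1)(2g-2)\eta_i$ is chosen. The labelled and marked graph determines the monomial from which it arose.

The value of a term is a product over the components of its graph. A component with $s$ vertices contributes zero unless the numbers of its edges and marks add up to $s$. In that case the original monomial has degree $ns$ in the variables of the component. This degree never increases, so all labels satisfy $m+1\le ns$. An isolated vertex must be marked, and contributes $d_E=n\mu$. On a given set of $s\ge2$ vertices there are $s^{s-2}$ trees, and the possible components are as follows.
\begin{itemize}
\item Trees with a marked vertex. There are at most $s^{s-1}(ns)^{s-1}$ of these, each of absolute value $n\mu$.
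\item Trees with a marked edge. There are at most $s^{s-1}(ns)^{s-1}$ of these, each of absolute value at most $2gns$.
\item Unmarked graphs with one cycle. There are at most $\frac12s^s(ns)^s$ of these, each of absolute value $2g-2$.
\end{itemize}
Since $g\le4\mu$, the absolute values add up to at most $9s^{2s}n^s\mu=\tau_sd_E^s$, where $\tau_s:=9s^{2s}\mu^{1-s}$.

The graph with no edges arises from $\omega_1^n\cdots\omega_e^n$. It follows that
$$
\Bigl|\int_{X_e}s_\nu-\kappa d_E^e\Bigr|\le\kappa d_E^e\Bigl(\prod_{s=2}^e(1+\tau_s)^{\binom es}-1\Bigr).
$$
Put $u:=3e^2/\mu$, so that $u\le0.006$. Using $\binom es\le(3e/s)^s$ and $s\le e$, we get
$$
\sum_{s=2}^e\binom es\tau_s\le27\sum_{s\ge2}s^2u^{s-1}<0.66<\log2.
$$
The product is therefore less than $2$, and the integral is positive.
\end{proof}

\section{Curves of non-maximal gonality}\label{exact}

We keep the notation of Section \ref{arb}. The first step is to show that an infimum satisfying \eqref{eqc} is attained.

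\begin{prop}\label{propatt}
Assume \eqref{eqc} and suppose that $\mu_0+c\le g-5$. Then there is a stable bundle $E$ with $\mu(E)=\mu_0$ and $\gamma(E)=c$, all of whose proper subbundles have slope less than $\delta_1$.
\end{prop}

\begin{proof}
For $0<\eta<1$, consider the semistable bundles $E$ satisfying
\begin{equation}\label{eqeta}
\delta_1\le\mu(E)\le2g-4-c,\qquad\gamma(E)+\eta\mu(E)<c+\eta\mu_0+\eta^2.
\end{equation}
Since $\lambda_0>2$, these include all semistable bundles with $(\mu,\lambda)$ close enough to $(\mu_0,\lambda_0)$. Choose one of least rank $n$. As $\gamma(E)\ge c$, we have
\begin{equation}\label{eqnear}
\mu(E)<\mu_0+\eta,\qquad c\le\gamma(E)<c+\eta g.
\end{equation}

Suppose that $E$ has a proper subbundle of slope at least $\delta_1$. Choose a proper subbundle $F$ maximising $d_F-\delta_1r_F$. The maximum is non-negative. Hence $\mu_{\min}(F)\ge\delta_1$, for otherwise removing the last Harder--Narasimhan factor would increase it. Lemma \ref{lemms} gives
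$$
\mu_{\max}(E/F)\le\mu(E)+g<\mu_0+1+g\le2g-4-c.
$$
Since $E$ is semistable, all Harder--Narasimhan factors of $F$ and $E/F$ now satisfy the first condition of \eqref{eqeta}. By \eqref{eqadd}, one of them satisfies the second. This contradicts the choice of $n$. So all proper subbundles of $E$ have slope less than $\delta_1$, and $E$ is stable.

Put $\epsilon:=(\delta_1-2-c)/2$ and take $\eta\le\epsilon/g$. Then $\gamma(E)<\delta_1-2-\epsilon$, so $h^0(E)=2n+j$ with $j\ge1$, and $2j/n=\mu(E)-\gamma(E)-2<g$. By Proposition \ref{propsec}(i) and Lemma \ref{lemhn}(ii),
\begin{align*}
\delta_1&\le\mu(E)-\frac{2j}{n+1}+\frac1n\\
&=\gamma(E)+2+\frac{2j}{n(n+1)}+\frac1n<\delta_1-\epsilon+\frac{g+1}n.
\end{align*}
Thus $n<(g+1)/\epsilon$, independently of $\eta$. The denominators of $\mu(E)$ and $\gamma(E)$ are therefore bounded. For small $\eta$, \eqref{eqnear} forces $\gamma(E)=c$ and $\mu(E)\le\mu_0$, and then $\mu(E)=\mu_0$ by \eqref{eqmu0}.
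\end{proof}

We next apply Proposition \ref{propss} to this bundle in place of $\cO_C$. Put
$$
\ell:=[2g-4-c],\qquad\sigma:=\ell-\mu_0-g+1.
$$
From $\mu_0=c+2+Y$ and \eqref{eqc}, we get
\begin{equation}\label{eqsigma}
\sigma>g-2-2\delta_1-Y.
\end{equation}

\begin{lem}\label{lemnj}
Assume \eqref{eqc} and $\sigma>1$. Let $E$ be a stable bundle of rank $n$ with $\mu(E)=\mu_0$ and $\gamma(E)=c$, and write $h^0(E)=2n+j$. Then $Y=2j/n$ and
$$
(2nj-1)\,\sigma<g-1+Y.
$$
\end{lem}

\begin{proof}
The formula for $Y$ is immediate. Let $L$ be a line bundle of degree $\ell$ and $W:=\Hom(E,L)$. By Riemann--Roch, $\dim W\ge n\sigma>1$. The map from $E\otimes W$ onto its image in $L$ defines an $E$-sequence. It is balanced, because every non-zero subspace of $W$ has image of rank one. Its type satisfies
$$
z\le\ell-\mu_0\le Z,\qquad y=\frac z{n\dim W-1}\le\frac{\sigma+g-1}{n^2\sigma-1}.
$$
If the asserted inequality fails, then $y\le Y$. Proposition \ref{propss} then gives an $E$-sequence with $F$ and $G$ semistable and
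$$
c+2\le\mu(F)<\mu_0<\mu(G)\le2g-4-c.
$$
By \eqref{eqmu0}, $\gamma(F)>c$ and $\gamma(G)\ge c$. Since $\gamma(E)=c$, this contradicts \eqref{eqadd}.
\end{proof}

\begin{theorem}\label{thm8}
If $g\ge\min\{3\delta_1+11,\ 2\delta_1+10^4\}$, then
$$
\gamma_\infty'=\min\{\delta_1-2,\ d_2-4\}.
$$
\end{theorem}

\begin{proof}
By \eqref{equpper}, we may assume \eqref{eqc}, and must show that $d_2\le c+4$.

Suppose first that $g\ge3\delta_1+11$. Lemma \ref{lemYZ} gives $Y<\delta_1$. So $\mu_0+c<3\delta_1-2<g-5$, and $\sigma>9$ by \eqref{eqsigma}. Let $E$ be the bundle of Proposition \ref{propatt}, with $n$ and $j$ as in Lemma \ref{lemnj}.

Assume that $nj\ge2$, and put $T:=\max\{4,Y\}$. Then $2nj\ge T$ and $4\le T\le\delta_1+2$. Lemma \ref{lemnj} and \eqref{eqsigma} give
$$
(T-1)(g-2-2\delta_1-T)-(g-1+T)<0.
$$
The left hand side increases with $g$, and its value at $g=3\delta_1+11$ is
$$
(T-4)(\delta_1+5-T)+1>0.
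$$
This contradiction shows that $n=j=1$. So $E$ is a line bundle of degree $c+4$ with three sections, and $d_2\le c+4$.

Now suppose that $2\delta_1+10^4\le g<3\delta_1+11$. Then $\delta_1>9989$ and $\delta_1>g/4$. Theorem \ref{thm5} gives $\mu_0<\delta_3$, so that $\lambda_0\le4$ and $Y\le4$. Hence $\mu_0+c<2\delta_1+2<g-5$ and $\sigma>9994$. Again let $E$ be the bundle of Proposition \ref{propatt}. We have $j\le2n$, and Lemma \ref{lemnj} gives
$$
j^2\le2nj<1+\frac{3\delta_1+14}{9994}<\frac{\delta_1}{2000}.
$$
As $\mu_0\ge\delta_1$, Proposition \ref{propsec}(ii) applies. Together with Lemma \ref{lemhn}(ii), it yields
$$
\delta_1\le\mu_0-\frac{2j}n=c+2.
$$
So \eqref{eqc} cannot hold in this case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The formula follows from Theorem \ref{thm8}, since $\delta_1\le d_1$. A line bundle $L$ of degree $d_2$ with $h^0(L)\ge3$ has exactly three sections. If $C$ is not a smooth plane curve, then $L$ is not very ample. So $h^0(L(-p-q))\ge2$ for some $p,q\in C$, and $d_2-4\ge d_1-2\ge\delta_1-2$.
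\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
The stated condition says that $\delta_1\ge\gamma_1+2$. It follows from part (ii) of the conjecture and \eqref{eqrange}. Conversely, suppose that it holds. Then Proposition \ref{propsmall} gives part (ii). We have $d_2\ge\min\{\gamma_1+4,g+1\}$ by \cite[Lemma 4.6]{cl}, and $g+1\ge\gamma_1+4$ by \eqref{eqcm} and \eqref{eqrange}. So Theorem \ref{thmA} gives $\gamma_n'\ge\gamma_1$ for all $n$. This proves part (i) when $\mu(E)\le g-1$ and $\lambda(E)\ge2$. It is trivial when $\lambda(E)<2$, and follows for $\mu(E)>g-1$ by Serre duality.
\end{proof}

\end{document}
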